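\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\theoremstyle{definition}
\newtheorem{Ee}[Tm]{Example}
\newtheorem{Rk}[Tm]{Remark}
\def\BC{{\mathbb C}}\def\BR{{\mathbb R}}\def\BT{{\mathbb T}}
\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}\def\cX{{\mathcal X}}
\def\la{\lambda}\def\vp{\varphi}\def\ov{\overline}\def\wt{\widetilde}
\def\p{\partial}
\def\tr{\operatorname{tr}}\def\diag{\operatorname{diag}}
\def\Im{\operatorname{Im}}\def\Re{\operatorname{Re}}

\title{Skew-self-adjoint Dirac systems with bounded potentials:
classification of invariant tori and almost periodic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
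\maketitle

{\bf Short title.} Invariant tori of skew-self-adjoint Dirac systems

\begin{abstract}
We find all minimal bounded sets of potentials of the skew-self-adjoint
Dirac system that are invariant under the isospectral Darboux
transformations. They are tori, in general of infinite dimension, and they
correspond one-to-one to the subsets $\{E_k\}$ of the upper half-plane with
$\sum \Im E_k<\infty$. For each such subset the inverse problem is solved and
the Weyl functions are described. The corresponding solutions of the focusing
nonlinear Schr\"odinger equation are almost periodic in space and time, and
the largest amplitude on the torus is $\sum\Im E_k$.
\end{abstract}

\section{Introduction}

The skew-self-adjoint Dirac, or Zakharov--Shabat, system
\begin{equation}\label{1.1}
\frac{d}{dx}u(x,\la)=\big(i\la j+jV(x)\big)u(x,\la),\qquad
j=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
V=\begin{bmatrix}0&v\\ \ov v&0\end{bmatrix},
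\end{equation}
is the spectral problem of the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{1.2}
iv_t+v_{xx}+2|v|^2v=0 .
\end{equation}
Its Darboux transformations, repeated at one spectral point, produce the
discrete system
\begin{equation}\label{1.3}
W_{k+1}(\mu)-W_k(\mu)=-\frac{i}{\mu}C_kW_k(\mu),\qquad C_k=C_k^*=C_k^{-1}.
\end{equation}
Sakhnovich \cite{Sa1,Sa2} developed the Weyl theory of both systems and
proved that a bounded potential is determined by its Weyl function. Those
results are local in $x$. They leave open which Weyl functions give bounded or
almost periodic potentials, and what the invariant tori of (\ref{1.2}) on the
whole axis are.

For self-adjoint operators there is a rich theory of such questions. McKean
\cite{McK} proposed to define the invariant manifolds as closures of the orbits
of isospectral Darboux transformations. Sodin and Yuditskii \cite{SY}
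identified the reflectionless operators with a given homogeneous spectrum with
a torus of characters. Almost periodicity in time, the subject of Deift's
problem \cite{D}, was proved under spectral assumptions for KdV in \cite{BDGL}
and for the defocusing equation in \cite{BE,FLLZ,Z}. These works use the
reality of the spectrum and the Herglotz property of the Weyl functions, and
(\ref{1.1}) has neither. For (\ref{1.1}), invariant tori are known in the
finite-gap case \cite{IK,P} and in the periodic case \cite{KT}. The largest
amplitude on a finite-gap torus was found in \cite{BT,W1}. Global flows for
non-decaying data, the focusing case included, are constructed in \cite{KWXZ}.
We know of no earlier classification of the tori of (\ref{1.1}). Here we give
one in McKean's sense, assuming nothing about the potentials except
boundedness.

In Section 2 we introduce invariant sets and prove that each of them contains
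a potential whose Weyl functions are expressed through one contractive function
in the whole half-plane. We do this at a maximum point. Critical points of the
commuting flows were used by Wright \cite{W1,W2} for finite-gap potentials. In
our case no spectral curve is given in advance, and it is obtained from the
second variation.

Section 3, the longest one, treats the inverse problem. To every set
$E=\{E_k\}$ of distinct points of the upper half-plane with
$\sum\Im E_k<\infty$ we attach a torus $\cT(E)$ of potentials, on which
(\ref{1.2}) is linearized (Theorems \ref{T1} and \ref{T2}). No separation or
homogeneity of $E$ is required. The use of characters follows \cite{SY}, and
the approximation of (\ref{1.2}) by flows generated by the Green function
follows the idea of \cite{KV}.

In Section 4 we prove that there are no other minimal invariant sets (Theorem
\ref{T3}). The argument rests on an averaged identity in the spirit of Kotani
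theory \cite{K}.

We write $\BC_+$ for the upper half-plane, $\BT$ for the unit circle,
$b_z(\la)=(\la-z)/(\la-\ov z)$, and $\sigma_1,\sigma_2,\sigma_3=j$ for the Pauli
matrices. The operator and Frobenius norms of a matrix are $\|\cdot\|$ and
$\|\cdot\|_2$. A Schur function is a scalar or matrix function analytic in
$\BC_+$ with norm at most one. Bounded sets of potentials in $L^\infty(\BR)$
carry the weak-$*$ topology. The fundamental solution is normalized by
$u(0,\la)=I$, and an omitted argument $x$ means $x=0$.

\section{Weyl functions and Darboux transformations}

Let $\|v\|_\infty\le M$ and $\Im\la>M$. The right-hand sides of
\begin{equation}\label{2.1}
\vp_+(x)=\int_x^\infty e^{2i\la(y-x)}(\ov v+v\vp_+^2)\,dy,\qquad
\vp_-(x)=\int_{-\infty}^x e^{2i\la(x-y)}(v+\ov v\vp_-^2)\,dy
\end{equation}
are contractions of the unit ball of bounded continuous functions. The fixed
points $\vp_\pm(x,\la)$ are analytic in $\la$ and satisfy
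$|\vp_\pm|\le M/\Im\la$. They are uniformly Lipschitz in $x$, and (\ref{2.1})
passes to weak-$*$ limits, so they are continuous in $(v,x,\la)$. Equations
(\ref{2.1}) are the integrated Riccati equations of (\ref{1.1}). Hence
(\ref{1.1}) has solutions $\psi_+$ and $\psi_-$, proportional to $(1,\vp_+)^T$
and $(\vp_-,1)^T$, such that $\psi_\pm$ decays exponentially at $\pm\infty$ and
grows exponentially at $\mp\infty$.

The function $-\ov{\vp_+(\ov\la)}$ is the Weyl function of \cite{Sa2}, and
$\vp_-$ is the function $\vp_+$ of the potential $\ov{v(-x)}$. We use the
Borg--Marchenko theorem \cite[Corollary 2.7]{Sa2} in the following form:
{\it two bounded potentials with the same functions $\vp_\pm(0,\cdot)$
coincide.} Thus $v$ is determined by the value at $x=0$ of
\begin{equation}\label{2.2}
G(x,\la)=\frac1{1-\vp_+\vp_-}
\begin{bmatrix}1+\vp_+\vp_-&-2\vp_-\\2\vp_+&-1-\vp_+\vp_-\end{bmatrix}.
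\end{equation}
We have $G\psi_\pm=\pm\psi_\pm$, and so $G(x,\la)=u(x,\la)G(\la)u(x,\la)^{-1}$.
By (\ref{2.1}), as $\eta\to+\infty$,
\begin{equation}\label{2.3}
jG(x,i\eta)=I+O(\eta^{-1}),\quad G_{11}(x,i\eta)=1+O(\eta^{-2}),\quad
\eta\big(I-jG(x,i\eta)\big)\to V(x).
\end{equation}
The constants depend only on $M$, and the limit holds at the Lebesgue points of
$v$. For any $2\times2$ matrix $G$ with eigenvalues $\pm1$ and angle
$\vartheta$ between its eigenvectors, a computation in a triangularizing
orthonormal basis gives
\begin{equation}\label{2.4}
\tfrac14\big(\|G\|_2^2+2\big)=\frac1{\sin^2\vartheta}=\cosh^2\big(\log\|G\|\big).
\end{equation}

Let $z\in\BC_+$, let $\psi\ne0$ solve (\ref{1.1}) at $\la=z$, and let $P(x)$ be
the orthogonal projector onto $\psi(x)$. The classical Darboux matrix \cite{ZS}
\begin{equation}\label{2.5}
D(x,\la)=I+\big(b_z(\la)-1\big)P(x)
\end{equation}
maps solutions of (\ref{1.1}) to solutions of the system with potential
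\begin{equation}\label{2.6}
\wt v=v-4(\Im z)P_{12}.
\end{equation}
For $\la\ne z$ the matrices $D^{\pm1}$ are bounded in $x$. Therefore
$\wt G=DGD^{-1}$ wherever $G$ and $\wt G$ are both defined. If
$\Im z>\|v\|_\infty$ and $\psi=\psi_\pm(\cdot,z)$, we write $\wt v=\cD_z^\pm v$.
These are the isospectral Darboux transformations. They are continuous in
$(z,v)$, and they commute with the shifts of $x$ and with the {\it phase
rotations} $v\mapsto cv$, $c\in\BT$.

\begin{Dn}
A non-empty, closed, bounded set $\cX\subset L^\infty(\BR)$ is called invariant
if, for some $M\ge\sup_{\cX}\|v\|_\infty$, it is mapped into itself by the phase
rotations and by all $\cD_z^\pm$ with $\Im z>M$. It is called minimal if it has
no proper invariant subset.
\end{Dn}

Invariant sets are compact and metrizable, and the number $M$ may always be
increased. Put $\vp^\#=|\p_\la\vp|/(1+|\vp|^2)$.

\begin{La}\label{L1}
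On an invariant set the maps $\cD_z^\pm$, $\Im z>M$, commute with each other,
and $\cD^-_z=(\cD_z^+)^{-1}$. For $\wt v=\cD_z^\pm v$ we have
\begin{equation}\label{2.7}
\|\wt G(z)\|_2^2=2+16(\Im z)^2\vp_\pm^\#(z)^2 .
\end{equation}
For $\wt v=\cD_z^+v$ we have
\begin{gather}
\p_z\wt G(\la)=-\frac{[\wt G(z),\wt G(\la)]}{2(\la-z)},\qquad
\p_{\ov z}\wt G(\la)=\frac{[\wt G(z)^*,\wt G(\la)]}{2(\la-\ov z)},\label{2.8}\\
\p_z\wt v(x)=i\wt G_{12}(x,z),\qquad
\p_{\ov z}\wt v(x)=-i\,\ov{\wt G_{21}(x,z)}.\label{2.9}
\end{gather}
\end{La}

\begin{proof}
Let $y=\Im z$ and take an orthonormal basis $e_1,e_2$ with $e_1$ proportional
to $\psi_+(z)$. Near $\la=z$ the vector $\psi_+(\la)$ is proportional to
$e_1+\kappa(\la)e_2$, where $\kappa(z)=0$ and $|\kappa'(z)|=\vp_+^\#(z)$. In
this basis $D=\diag(b_z,1)$ and $G_{21}=(1+G_{11})\kappa$, so that
\[
\wt G(z)=\begin{bmatrix}1&0\\4iy\kappa'(z)&-1\end{bmatrix}.
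\]
This gives (\ref{2.7}) for the upper sign. It also shows that
$\wt\psi_-(z)$ is proportional to $e_2$. Hence the Darboux matrix of
$\cD_z^-\cD_z^+$ is $b_zI$, and $\cD_z^-\cD_z^+v=v$. The lower sign is treated in
the same way.

Let $z\ne z'$. The product of the Darboux matrices at $z$ and $z'$, in either
order, is rational, analytic in $\BC_+$, unitary on $\BR$ and equal to $I$ at
infinity. It has determinant $b_zb_{z'}$ and annihilates the chosen vectors
$\psi_\pm(z)$ and $\psi_\pm(z')$. The quotient of two such functions is a Schur
function together with its inverse, and so it equals $I$. This proves
commutativity.

Finally, $\p_zP=\kappa'(z)e_2e_1^*$, whence
\[
(\p_zD)D^{-1}=-\frac{P+2iy\,\p_zP}{\la-z}=-\frac{I+\wt G(z)}{2(\la-z)},\qquad
(\p_{\ov z}D)D^{-1}=\frac{I+\wt G(z)^*}{2(\la-\ov z)}.
\]
The second equality follows from the first and $D(\la)D(\ov\la)^*=I$. These
equalities give (\ref{2.8}). They hold at every $x$, and their coefficients of
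$1/\la$ at infinity give (\ref{2.9}), since $D=I-2iyP/\la+O(\la^{-2})$.
\end{proof}

We shall use two standard facts.
\begin{itemize}
\item[(A)] Let $g$ be analytic with $|g|\le1$ for $\Im\la>M$, and let
$|g(i\eta)|\ge1-C/\eta$. By the Schwarz--Pick lemma $g'(i\eta)=O(\eta^{-2})$.
Hence $g(i\eta)=c+O(\eta^{-1})$ with $c\in\BT$, and the constants depend only on
$C$ and $M$.
\item[(B)] If $H$ is analytic in $\BC_+$, $\Re H\ge0$ and
$H(i\eta)=O(\eta^{-1})$, then $H(\la)=\int_\BR i(\la-t)^{-1}dm(t)$ with a finite
non-negative (matrix) measure $m$.
\end{itemize}
Let $S$ be a scalar Schur function with $S(i\eta)=1+O(\eta^{-1})$. By (B),
applied to $(1-S)/(1+S)$, the limit
\begin{equation}\label{2.10}
s=\lim_{\eta\to\infty}\tfrac12\,\eta\big(1-S(i\eta)\big)\ge0
\end{equation}
exists.

\begin{Dn}
A bounded potential belongs to the class $\cB(S)$ if there is a $2\times2$
Schur function $K$ such that $K(i\eta)=S(i\eta)^{1/2}G(i\eta)$ for large $\eta$,
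where the root close to $1$ is taken.
\end{Dn}

By analyticity, $K=fG$ for $\Im\la>\|v\|_\infty$, where $f=\frac12\tr(KG)$ and
$f^2=S$. Also $\tr K=0$ and $K^2=SI$ in $\BC_+$.

\begin{Pn}\label{P1}
Let $\cB(S)$ be non-empty.

(i) The potentials in $\cB(S)$ are continuous and satisfy $|v(x)|\le s$. The
limit in (\ref{2.3}) is uniform in $x\in\BR$ and $v\in\cB(S)$. On $\cB(S)$,
weak-$*$ convergence coincides with locally uniform convergence.

(ii) The set $\cB(S)$ is invariant, with $M=s$. It is also preserved by the
shifts, and by every transformation (\ref{2.6}) in which $z\in\BC_+$ and
$\psi(0)$ is an eigenvector of $K(z)$.
\end{Pn}

\begin{proof}
Fix $x$ and put $K(x,\la)=u(x,\la)K(\la)u(x,\la)^{-1}$. This function is bounded
in each strip $0<\Im\la<C$, and above such a strip it equals the bounded
function $fG(x,\la)$. As $u$ is unitary for real $\la$, its boundary values are
contractive. So it is a Schur function, and $\cB(S)$ is preserved by the
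shifts.

The Schur function $\Theta=jK(x,\cdot)$ tends to $I$ along the imaginary axis.
By the maximum principle $-1$ is never its eigenvalue. The function
$H=(I-\Theta)(I+\Theta)^{-1}$ satisfies (B) with a measure $m_x$, and
$H(i\eta)=\frac12(I-\Theta(i\eta))+O(\eta^{-2})$. By (\ref{2.3}),
\begin{equation}\label{2.11}
2m_x(\BR)=\lim_{\eta\to\infty}\eta\big(I-jK(x,i\eta)\big)=sI+V(x)
\end{equation}
for almost all $x$. The left-hand side is non-negative, so $\|v\|_\infty\le s$.
The constants in (\ref{2.3}) are therefore uniform on $\cB(S)$. Since
$\tr H(i\eta)=1-f(i\eta)+O(\eta^{-2})$, we have $\tr m_x(\BR)=s$ for all $x$, and
\[
\varepsilon:=\int\frac{t^2\,d\tr m_x(t)}{t^2+\eta^2}
=s-\eta\big(1-\Re f(i\eta)\big)+O(\eta^{-1})\to0
\]
uniformly in $x$ and $v$. By the Cauchy--Schwarz inequality,
$\|\eta H(i\eta)-m_x(\BR)\|\le(s\varepsilon)^{1/2}$. Thus $v(x)$ is a uniform
limit of the functions $-\eta G_{12}(x,i\eta)$, which are continuous in $(v,x)$.
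This proves (i).

The set $\cB(S)$ is closed by Montel's theorem. A phase rotation conjugates $K$
by a constant diagonal unitary matrix. If $\psi(0)$ is an eigenvector of
$K(z)$, then $DKD^{-1}$ has no pole at $z$. It is bounded and has contractive
boundary values, so $\wt v\in\cB(S)$. For $\Im z>s$ this covers $\cD_z^\pm$.
\end{proof}

\begin{Ee}
Let $v\in L^1\cap L^\infty$. Let $a(\la)=\exp(-\int v\vp_+dx)$ be the Wronskian
of the Jost solutions, and put $|b|=(1-|a|^2)^{1/2}$ on $\BR$. The function $aG$
is bounded and analytic in $\BC_+$, and $\|aG\|=1+|b|$ on $\BR$. If
$|b|\in L^1$, we divide $aG$ by the outer function with modulus $1+|b|$ and
obtain a function $K$. Proposition \ref{P1} gives
\[
\|v\|_\infty\le\frac12\int|v|^2dx+\frac1\pi\int\log\big(1+|b(\la)|\big)d\la ,
\]
with equality for a soliton.
\end{Ee}

The next proposition produces a function $K$ from boundedness alone.

\begin{Pn}\label{P2}
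Every invariant set contains a potential which belongs to some class $\cB(S)$
and for which
\begin{equation}\label{2.12}
K(\la)=U\begin{bmatrix}0&1\\S(\la)&0\end{bmatrix}U^*,
\end{equation}
where $U$ is a constant unitary matrix.
\end{Pn}

\begin{proof}
Step 1. If $\cX=\{0\}$, take $S=1$. Assume that $\cX\ne\{0\}$. Write
$G=\sum n_k\sigma_k$, so that $n(\la)\in\BC^3$ and $n\cdot n=1$ for the bilinear
product. For $\Im\la<-M$ put $n(\la)=\ov{n(\ov\la)}$. Formulas (\ref{2.8}) and
their conjugates state that, along $\cD_z^+v$ and for $|\Im\la|>M$,
\begin{equation}\label{2.13}
\p_zn(\la)=-i\,\frac{n(z)\times n(\la)}{\la-z},\qquad
\p_{\ov z}n(\la)=i\,\frac{n(\ov z)\times n(\la)}{\la-\ov z}.
\end{equation}
For $v\ne0$ the analytic function $n$ is not constant, and so it is not real
valued. Hence there is a point $z_0$, with $y_0=\Im z_0>M$, such that the
maximum of
\[
g(v)=n(z_0)\cdot n(\ov z_0)=|n(z_0)|^2
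\]
on $\cX$ exceeds $1$. Let it be attained at $v_*$. Take distinct points
$z_1,\dots,z_N\neq z_0$ with $\Im z_k>M$, and put
\[
\Phi(\zeta_1,\dots,\zeta_N)=g\Big(\prod_{k=1}^N\cD^+_{\zeta_k}\cD^-_{z_k}v_*\Big).
\]
This function has a maximum at $\zeta=(z_1,\dots,z_N)$. The factors commute, so
(\ref{2.13}) applies to each variable. It shows that $\Phi$ is smooth and
\begin{equation}\label{2.14}
\p_{\zeta_k}\Phi=-\frac{2y_0\det\big[n(\zeta_k),\,n(z_0),\,n(\ov z_0)\big]}
{(\zeta_k-z_0)(\zeta_k-\ov z_0)},
\end{equation}
where $n$ belongs to the transformed potential.

At the maximum the determinant vanishes. The point $z_k$ is arbitrary, so all
the vectors $n(\la)$ of $v_*$ lie in the span of $n(z_0)$ and $n(\ov z_0)$. These
two vectors are independent because $g(v_*)>1$, and their span is the
complexification of a real plane. After a rotation of $\BR^3$, that is, a unitary
conjugation of $G$, we have
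\begin{equation}\label{2.15}
n=(\cos\theta,\sin\theta,0),\qquad
G=\begin{bmatrix}0&1/f\\f&0\end{bmatrix},\qquad f=e^{i\theta}.
\end{equation}
Here $\theta$ is analytic and $\theta(\ov\la)=\ov{\theta(\la)}$. The rotation can
be chosen so that $\theta(z_0)=i\tau$ with $\tau>0$.

Step 2. We now compute the second derivatives at the maximum. Put
$d(\la,\mu)=\sin(\theta(\la)-\theta(\mu))$, $z=z_k$ and $\mu=\ov z_l$. By
(\ref{2.13}) and (\ref{2.15}), the vector $\p_{\ov\zeta_l}n(\la)$ is
$(0,0,\,i\,d(\la,\mu)/(\la-\mu))$. So the derivative $\p_{\ov\zeta_l}$ of the
determinant in (\ref{2.14}) equals
\[
i\Big(-\frac{d(z,\mu)d(z_0,\ov z_0)}{z-\mu}+\frac{p}{z_0-\mu}-\frac{q}{\ov z_0-\mu}\Big),
\]
where $p=d(z_0,\mu)d(z,\ov z_0)$ and $q=d(\ov z_0,\mu)d(z,z_0)$. The addition
formula for the sine gives $d(z,\mu)d(z_0,\ov z_0)=p-q$, and the expression
becomes
\[
\frac{i}{z-\mu}\Big(p\,\frac{z-z_0}{z_0-\mu}-q\,\frac{z-\ov z_0}{\ov z_0-\mu}\Big).
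\]
With $h_1(z)=d(z,\ov z_0)/(z-\ov z_0)$ and $h_2(z)=d(z,z_0)/(z-z_0)$ we obtain
\begin{equation}\label{2.16}
\p_{\ov\zeta_l}\p_{\zeta_k}\Phi=-2y_0\,i\,
\frac{h_1(z_k)\ov{h_1(z_l)}-h_2(z_k)\ov{h_2(z_l)}}{z_k-\ov z_l}.
\end{equation}
At a maximum this Hermitian matrix is non-positive. As $h_1(z_0)\ne0$, all the
Pick matrices of $h_2/h_1$ with nodes near $z_0$ are non-negative. By the
Nevanlinna--Pick theorem, $h_2/h_1$ extends to a Schur function in $\BC_+$. Now
\[
b_{z_0}(z)\frac{h_2(z)}{h_1(z)}=\frac{d(z,z_0)}{d(z,\ov z_0)}
=\frac{e^{-2\tau}-f(z)^2}{1-e^{-2\tau}f(z)^2}.
\]
Therefore $S=f^2$ extends to a Schur function in $\BC_+$.

By (\ref{2.15}), $|f|=1/\|G\|$, and $\|G(i\eta)\|=1+O(\eta^{-1})$. So (A) gives
$f(i\eta)=c+O(\eta^{-1})$ with $c\in\BT$. A further diagonal unitary conjugation
makes $c=1$. Then $K=fG$ has the form (\ref{2.12}).
\end{proof}

\section{Inverse problem}

Let $E=\{E_k\}$ be a finite or countable set of distinct points of $\BC_+$ with
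\begin{equation}\label{3.1}
s=\sum_k\Im E_k<\infty,\qquad\text{and put}\qquad B(\la)=\prod_kb_{E_k}(\la).
\end{equation}
The product converges, and the limit (\ref{2.10}) for $S=B$ is the number $s$ of
(\ref{3.1}).

\begin{Dn}
We put $\cT(E)=\cB(B)$. We denote by $\cL(E)$ the set of $2\times2$ Schur
functions $K$ such that $K^2=BI$ and $K(i\eta)=j+O(\eta^{-1})$.
\end{Dn}

\begin{Tm}\label{T1}
Let (\ref{3.1}) hold.

(i) The map $v\mapsto K$ is a bijection of $\cT(E)$ onto $\cL(E)$.

(ii) There is a homeomorphism $\alpha:\cT(E)\to\BT^E$ which turns the shifts,
the phase rotations and the maps $\cD_z^\pm$, $\Im z>s$, into translations of the
group $\BT^E$. There are $\nu\in\BR^E$ and a continuous function $F$ on $\BT^E$
such that
\begin{equation}\label{3.2}
v(x)=F\big(e^{ix\nu}\alpha(v)\big),\qquad \max|F|=\sum_k\Im E_k .
\end{equation}
In particular, all potentials in $\cT(E)$ are Bohr almost periodic.

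(iii) The set $\cT(E)$ is a minimal invariant set.
\end{Tm}

\begin{proof}
If $E$ is empty, then $\cT(E)=\{0\}$ and $\cL(E)=\{j\}$. We assume that $E$ is
not empty.

Step 1. We show that $\cT(E)\ne\emptyset$. First let $E$ have $N$ points, and put
$p=\prod(\la-E_k)$, $p^*=\prod(\la-\ov E_k)$. Consider the polynomials
$Q=j\la^N+Q_1\la^{N-1}+\dots+Q_N$ with Hermitian traceless coefficients and with
$Q^2=pp^*I$. They form a compact set, which contains
$\frac12(p+p^*)j+\frac1{2i}(p-p^*)\sigma_1$. If $v=i(Q_1)_{12}$, then
$[i\la j+jV,Q]$ has degree less than $N$ and Hermitian traceless coefficients.
So $Q'=[i\la j+jV,Q]$ is an autonomous differential equation on this compact set,
and it defines a bounded potential $v(x)$.

For $\Im\la>\|v\|_\infty$ the function $Q\psi_\pm$ solves (\ref{1.1}) and decays
at $\pm\infty$. Hence $Q$ is a scalar multiple of $G$. The function $K=Q/p^*$ is
unitary on $\BR$, tends to $j$ at infinity, and satisfies $K^2=BI$. Thus
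$v\in\cT(E)$.

For infinite $E$, take a potential for each initial segment of $E$. These
potentials are bounded by $s$. A limit point belongs to $\cT(E)$ by Montel's
theorem.

Step 2. We construct $\alpha$ on the whole of $\cL(E)$. Let
\[
\Sigma=\{\xi=(\la,w):\ \la\in\BC_+,\ w^2=B(\la)\},\qquad \xi'=(\la,-w).
\]
A Green potential on the Riemann surface $\Sigma$ is a non-negative
superharmonic function without positive harmonic minorants. A subharmonic
function majorized by a Green potential is non-positive. The function $-\log|w|$
is a Green potential. Indeed, if $h\ge0$ is a harmonic minorant of it, then
$h(\xi)+h(\xi')$ is a harmonic minorant in $\BC_+$ of $-\log|B|$, and $B$ is a
Blaschke product.

In the half-plane $\Omega=\{\Im\la>s\}$ fix the branch $w=\sqrt B$ with
$w(i\infty)=1$. By a {\it frame} of $K\in\cL(E)$ we mean a matrix function $\Psi$,
analytic in $\Omega$, with the following properties. It satisfies
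$\Psi(i\eta)\to I$ and can be continued along all paths in $\BC_+\setminus E$.
Continuation along a loop multiplies it on the right by a constant unitary
matrix, which is diagonal or antidiagonal. The columns of every branch have norms
at most $1$, and
\begin{equation}\label{3.3}
K\Psi=\Psi\diag(w,-w),\qquad|\det\Psi|=|w| .
\end{equation}

To construct a frame, note that $\tr K=0$ and consider $N=\frac12(wI+K)$ on
$\Sigma$. Its determinant is zero and its trace is $w$. It does not vanish at the
branch points, because $\det K=-B$ has simple zeros. So $N$ has rank one
everywhere, and $|w|\le\|N\|\le1$. Locally $N=y_1y_2^T$ with analytic
non-vanishing vectors $y_1,y_2$, and $Ky_1=wy_1$. The function $-\log\|N\|$ is a
Green potential. Its Riesz measure is the sum of the globally defined
non-negative measures $\frac1{2\pi}\Delta\log|y_1|$ and
$\frac1{2\pi}\Delta\log|y_2|$. The Green potential $\pi_1$ of the first measure
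therefore satisfies $0\le\pi_1\le-\log|w|$.

The function $\log|y_1|+\pi_1$ is locally harmonic. Multiplying $y_1$ by local
scalar factors, we obtain a multivalued analytic eigenvector $Y$ on $\Sigma$,
without zeros, with $|Y|=e^{-\pi_1}$. Its branches differ by unimodular
constants. Put $\Psi=[Y(\xi)\ \ Y(\xi')]$. By (\ref{2.4}), applied to $K/w$, the
angle between the columns satisfies $\sin\vartheta\ge|w|$. Hence
\[
|w|^3\le|w|\,|Y(\xi)|\,|Y(\xi')|\le|\det\Psi|\le1 .
\]
The determinant vanishes at the branch points, and the middle inequality shows
that these zeros are simple. So $\log|\det\Psi/w|$ is harmonic on $\Sigma$, and its
modulus is at most $-2\log|w|$. It is therefore zero, and (\ref{3.3}) holds.

Since $|Y|\ge|w|$ and $K(i\eta)=j+O(\eta^{-1})$, the diagonal entries of
$\Psi(i\eta)$ have moduli $1-O(\eta^{-1})$, and the other entries are
$O(\eta^{-1})$. By (A), we may multiply the columns by unimodular constants so
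that
\begin{equation}\label{3.4}
\Psi(i\eta)=I+O(\eta^{-1}).
\end{equation}
By (\ref{2.3}), this estimate is uniform for the functions $K$ that come from
$\cT(E)$.

The frame is unique. Two frames differ by a factor $\diag(g(\xi),g(\xi'))$, where
$\log|g|$ is single-valued and harmonic off the branch points. By (\ref{3.3}), it
changes sign under $\xi\mapsto\xi'$, and its modulus is at most $-\log|w|$. At a
branch point it could only have a singularity $c\log|w|$, which the change of
sign excludes. So $\log|g|=0$, and $g=1$ by the normalization.

Choose generators $\gamma_k$ of the fundamental group of $\BC_+\setminus E$, where
$\gamma_k$ runs to a small circle around $E_k$, goes round it and returns. The
loop $\gamma_k$ interchanges the sheets, and the lift of $\gamma_k^2$ is
contractible in $\Sigma$. So continuation along $\gamma_k$ has the form
\[
\Psi\mapsto\Psi\begin{bmatrix}0&\ov\alpha_k\\ \alpha_k&0\end{bmatrix},\qquad
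\alpha_k\in\BT .
\]
This defines $\alpha=(\alpha_k)\in\BT^E$.

Step 3. The map $\alpha$ is continuous on $\cT(E)$. Indeed, frames form a normal
family, and by (\ref{3.4}) a limit of frames is the frame of the limit.

It is injective on $\cL(E)$. Let $K_1$ and $K_2$ have the same $\alpha$. Then
$X=\Psi_2\Psi_1^{-1}$ is single-valued in $\BC_+\setminus E$. The squares of the
singular values of a frame have sum at most $2$ and product $|B|$. Hence
\[
\|X^{\pm1}\|\le\frac{1+(1-|B|)^{1/2}}{|B|^{1/2}} .
\]
So the singularities of $X^{\pm1}$ at the points $E_k$ are removable. As $B$ is a
Blaschke product, the same inequality shows first that $X^{\pm1}$ are bounded,
and then that their boundary values are contractive. Thus $X$ is analytic and
unitary in $\BC_+$, and so it is constant. We get $X=I$ and $K_1=K_2$.

Since $K$ determines $v$, the map $\alpha$ is a homeomorphism of the compact set
$\cT(E)$ onto its image.

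Step 4. We compute the action of the Darboux transformations. Let
$\xi_0=(z,w_0)\in\Sigma$, and apply (\ref{2.6}) with $\psi(0)=Y(\xi_0)$. By
Proposition \ref{P1}, $\wt v\in\cT(E)$. Let $e$ be the multivalued analytic
function on $\Sigma$ for which $-\log|e|$ is the Green function with pole $\xi_0$.
Then $|e(\xi)e(\xi')|=|b_z(\la)|$, and so $|b_z|\le|e|\le1$. By (A), the branches
of $e$ on the two sheets over $\Omega$ can be chosen to tend to $1$ at $i\infty$.

The vector $DY$ vanishes at $\xi_0$. The subharmonic function $\log|DY/e|$ is at
most the Green function, and hence it is non-positive. It follows that
$D\Psi\diag(e(\xi),e(\xi'))^{-1}$ is the frame of $DKD^{-1}$. The function $e$
does not depend on $v$, so
\begin{equation}\label{3.5}
\alpha(\wt v)=\beta(\xi_0)\,\alpha(v),
\end{equation}
where $\beta(\xi_0)\in\BT^E$ does not depend on $v$. For $z\in\Omega$ these
transformations are the maps $\cD_z^\pm$. If $\xi_0$ is the branch point over
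$E_k$, then $e=b_{E_k}^{1/2}$ on both sheets. In this case $\beta(\xi_0)$ is the
element $\delta_k$ with $k$-th coordinate $-1$ and all other coordinates $1$.

A phase rotation $v\mapsto cv$ conjugates $K$ and $\Psi$ by $\diag(c,1)$, and so
it multiplies every $\alpha_k$ by $\ov c$.

Step 5. Fix $M\ge s$. Let $\Gamma$ be the closed subgroup of $\BT^E$ generated by
the multipliers of the phase rotations and of $\cD_z^\pm$, $\Im z>M$. The closure
of the orbit of $v$ under these maps is an invariant set, and $\alpha$ maps it
onto the coset $\Gamma\alpha(v)$. By Proposition \ref{P2}, it contains a
potential for which $S^{1/2}G$ has the form (\ref{2.12}), with some $S$.

For this potential the function $K=B^{1/2}G$ is $a$ times the matrix
(\ref{2.12}), where $a=(B/S)^{1/2}$. Being an entry of $U^*KU$, the function $a$
extends to a Schur function, and $a^2S=B$. The zeros of $B$ are simple, so $a$ has
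no zeros. Since $|B|\le|a|\le1$, it is a constant, and $a=1$. Thus $S=B$. The
condition $K(i\infty)=j$ means that $U\sigma_1U^*=j$, which determines $U$ up to a
diagonal left factor. So all such potentials are phase rotations of one of
them, say $v_*$.

Every coset in $\alpha(\cT(E))$ therefore contains $\alpha(v_*)$, and
$\alpha(\cT(E))$ is a single coset of $\Gamma$. This holds for every $M\ge s$,
which proves (iii). For $v_*$ we have $jK=U\diag(B,1)U^*$. By (\ref{2.11}), the
eigenvalues $s\pm|v_*(0)|$ are $2s$ and $0$, that is, $|v_*(0)|=s$.

Step 6. It remains to show that $\Gamma=\BT^E$. The multiplier of $\cD_z^+$ is
continuous in $z$. By (\ref{2.3}) and (\ref{2.6}), $\cD^+_{i\eta}v\to-v$ as
$\eta\to\infty$. So the closure of the set of generators is connected and contains
the identity, and $\Gamma$ is connected. By Steps 4 and 5, $\Gamma$ contains all
the elements $\delta_k$.

Suppose that a character $\prod\alpha_k^{r_k}$, with finitely many non-zero
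integers $r_k$, is trivial on $\Gamma$. Then all $r_k$ are even. The character
with exponents $r_k/2$ takes only the values $\pm1$ on the connected group
$\Gamma$, so it is trivial there too. Repeating this argument, we get $r_k=0$ for
all $k$. Hence $\Gamma=\BT^E$ and $\alpha(\cT(E))=\BT^E$. Since $\alpha$ is
injective on $\cL(E)$, statement (i) follows.

Finally, the shifts commute with the phase rotations and with $\cD_z^\pm$. So the
continuous function $v\mapsto\alpha(v(\cdot+x))/\alpha(v)$ is constant on each
orbit, and the orbits are dense. Its value is a continuous homomorphism
$\BR\to\BT^E$, that is, $e^{ix\nu}$. Define $F$ by $F(\alpha(v))=v(0)$. Then
(\ref{3.2}) follows from Proposition \ref{P1} and Step 5.
\end{proof}

Solving (\ref{2.2}) for $\vp_+$, we obtain a class of Weyl functions for which the
inverse problem of \cite{Sa1,Sa2} has a bounded solution on the whole semi-axis.

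\begin{Cy}
For each $K\in\cL(E)$ the function $K_{21}/(K_{11}+\sqrt B)$, $\Im\la>s$, is the
Weyl function $\vp_+$ of an almost periodic potential bounded by
$\sum\Im E_k$.
\end{Cy}

\begin{Rk}
Let $v\in\cT(E)$ and $\Im z>s$. Let $D_k$ and $P_k$ be the matrices (\ref{2.5}) at
$x=0$ which take $(\cD_z^+)^kv$ to $(\cD_z^+)^{k+1}v$. With
$\la=\Re z+\mu\Im z$, the functions $W_k=(1+i/\mu)^kD_{k-1}\cdots D_0$ satisfy
(\ref{1.3}), where $C_k=2P_k-I$. By Theorem \ref{T1}, the sequence $C_k$ is almost
periodic.
\end{Rk}

We denote by $AP$ the space of Bohr almost periodic functions with the uniform
norm. Equation (\ref{1.2}) is understood in the sense of distributions.

\begin{Tm}\label{T2}
Let (\ref{3.1}) hold. There is $\omega\in\BR^E$ such that, for every
$v_0\in\cT(E)$,
\begin{equation}\label{3.6}
v(x,t)=F\big(e^{i(x\nu+t\omega)}\alpha(v_0)\big)
\end{equation}
is the unique solution of (\ref{1.2}) in $C(\BR;AP)$ with $v(\cdot,0)=v_0$. This
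solution is almost periodic in $(x,t)$ and satisfies $|v(x,t)|\le\sum\Im E_k$.
\end{Tm}

\begin{proof}
Step 1. Let $\p=d/dx$ and $\la=i\eta$. The equation $\p G=[i\la j+jV,G]$ gives
\[
(2\eta+\p)G_{12}=-2vG_{11},\qquad(2\eta-\p)\ov G_{21}=2v\ov G_{11}.
\]
From $G_{11}^2=1-G_{12}G_{21}$ and Proposition \ref{P1} we get
$G_{11}=1+|v|^2/(2\eta^2)+o(\eta^{-2})$, uniformly in $x$ and $v\in\cT(E)$. The
operators $(2\eta\pm\p)^{-1}$ have norm $1/(2\eta)$ on bounded functions.
Therefore
\begin{align*}
G_{12}-\ov G_{21}&=-4\eta(4\eta^2-\p^2)^{-1}\big(2v+\eta^{-2}|v|^2v\big)+o(\eta^{-3})\\
&=-\frac{2v}{\eta}-\frac{v''+2|v|^2v}{2\eta^3}+o(\eta^{-3}).
\end{align*}
The last line holds after integration against any fixed test function, uniformly
on $\cT(E)$.

For $\eta>s$ and real $h$ put
\[
R_{\eta,h}v=e^{-4i\eta^2h}\,\cD^+_{i\eta-2\eta^3h}\,\cD^-_{i\eta}v .
\]
By (\ref{2.9}), as $h\to0$ the quotient $(R_{\eta,h}v-v)/h$ tends to
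$-4i\eta^2v-2i\eta^3(G_{12}-\ov G_{21})$, uniformly in $x$ and $v\in\cT(E)$. Hence
we can choose $\eta_n\to\infty$ and $h_n\downarrow0$ so that the maps
$R_n=R_{\eta_n,h_n}$ satisfy, for every test function $\chi$,
\begin{equation}\label{3.7}
\sup_{v\in\cT(E)}\Big|\frac1{h_n}\int(R_nv-v)\chi\,dx
-i\int\big(v\chi''+2|v|^2v\chi\big)dx\Big|\to0 .
\end{equation}

Step 2. Fix $v_0$. By (\ref{3.7}), the paths
$t\mapsto R_n^{\lfloor t/h_n\rfloor}v_0$ in the compact set $\cT(E)$ are
asymptotically equicontinuous. So a subsequence converges, locally uniformly in
$t$, to a continuous path. Each $R_n$ acts on $\BT^E$ as multiplication by some
element $r_n$. Hence, along this subsequence, $r_n^{\lfloor t/h_n\rfloor}$
converges to a continuous homomorphism $e^{it\omega}$. The paths then converge to
(\ref{3.6}) for all $v_0$.

The second integral in (\ref{3.7}) is continuous on $\cT(E)$ by Proposition
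\ref{P1}. Summing (\ref{3.7}) along a path and passing to the limit, we see that
(\ref{3.6}) solves (\ref{1.2}). Since $F$ is uniformly continuous, this solution
belongs to $C(\BR;AP)$.

Step 3. Let $v_1,v_2\in C(\BR;AP)$ be solutions with the same initial value. Put
$q=v_1-v_2$ and $J=2|v_1|^2v_1-2|v_2|^2v_2$. The Fourier--Bohr coefficients
satisfy $\p_t\widehat q(k,t)=-ik^2\widehat q(k,t)+i\widehat J(k,t)$. Let
$\|\cdot\|_*$ be the root of the mean square over $\BR$. On a bounded time
interval, the Parseval identity and the Minkowski inequality give
\[
\|q(t)\|_*\le\Big|\int_0^t\|J(t')\|_*dt'\Big|\le C\Big|\int_0^t\|q(t')\|_*dt'\Big| .
\]
So $\|q(t)\|_*=0$, and the almost periodic function $q(t)$ vanishes.
\end{proof}

\begin{Ee}
For $E=\{iA\}$ the torus consists of the constants of modulus $A$. Finite sets
$E$ give the finite-gap tori, and then (\ref{3.2}) is the amplitude formula of
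\cite{BT,W1}.

Now let $v$ be bounded with period $L$, and put $\Delta_L=\frac12\tr u(L,\la)$.
By Akhiezer's factorization theorem \cite{L},
$1-\Delta_L^2=e(\la)\ov{e(\ov\la)}$, where $e$ is entire and $e^{iL\la}e(\la)$ is
outer in $\BC_+$. The function $K=(u(L,\la)-\Delta_LI)/(ie)$ is unitary on $\BR$
and belongs to the Smirnov class, so it is a Schur function. It is a multiple of
$G$, because $\psi_\pm$ are Floquet solutions. Since
$\log|\Delta_L(i\eta)|\sim L\eta$, its square is a Blaschke product times $I$. The
zeros of this product are the periodic and antiperiodic eigenvalues in $\BC_+$. If
they are simple and satisfy (\ref{3.1}), then $v\in\cT(E)$.
\end{Ee}

\section{Direct problem}

We now show that Section 3 describes all the minimal sets. In particular,
condition (\ref{3.1}) is necessary.

\begin{Tm}\label{T3}
Every invariant set contains a torus $\cT(E)$, where $E$ satisfies (\ref{3.1}).
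The map $E\mapsto\cT(E)$ is a bijection between the subsets of $\BC_+$ with
$\sum\Im E_k<\infty$ and the minimal invariant sets.
\end{Tm}

\begin{proof}
Step 1. By Propositions \ref{P1} and \ref{P2}, we may intersect the given set with
a suitable class $\cB(S)$. So let $\cX\subset\cB(S)$ be invariant. The maps
$\cD_z^\pm$ are continuous and commute. By the Markov--Kakutani theorem they have
a common invariant probability measure on $\cX$. We denote the mean with respect
to this measure by $\langle\,\cdot\,\rangle$.

Off the zeros of $S$, continue $G$ locally into $\BC_+$ by $G=K/\sqrt S$, and put
\begin{equation}\label{4.1}
\rho(\la)=\log\frac{\|G(\la)\|_2^2+2}{4}=\log\frac{\|K\|_2^2+2|S|}{4|S|}\ge0 .
\end{equation}
For $\Im\la>M$, formula (\ref{2.2}) gives
\[
e^\rho=\frac{(1+|\vp_+|^2)(1+|\vp_-|^2)}{|1-\vp_+\vp_-|^2},\qquad
\Delta\rho=4(\vp_+^\#)^2+4(\vp_-^\#)^2 .
\]
The measure is invariant under $\cD_\la^\pm$, so (\ref{2.7}) gives
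\[
\langle e^\rho-1\rangle=4(\Im\la)^2\langle(\vp_\pm^\#)^2\rangle
\]
for both signs. Consequently,
\begin{equation}\label{4.2}
\Delta\langle\rho\rangle=\frac{2\langle e^\rho-1\rangle}{(\Im\la)^2}.
\end{equation}

Off the zeros of $S$ the functions $G$ are locally bounded, uniformly on $\cX$.
The function $\frac14\big(\tr G(\la)G(\ov\mu)^*+2\big)$ is analytic in $(\la,\mu)$
and equals $e^\rho\ge1$ for $\mu=\ov\la$. So it and its logarithm are analytic and
uniformly bounded near each such point. Hence both sides of (\ref{4.2}) are real
analytic, and (\ref{4.2}) holds in the whole connected set
$\BC_+\setminus\{S=0\}$.

Step 2. We pass to the unit disc by $\zeta=b_i(\la)$. The function
\[
\langle\rho\rangle+\log|S|=\Big\langle\log\tfrac14\big(\|K\|_2^2+2|S|\big)\Big\rangle
\]
is subharmonic, non-positive and not less than $\log|S|$. So $1-|\zeta|^2$ is
integrable with respect to its Riesz measure. Off the zeros of $S$, its Laplacian
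in the variable $\zeta$ equals $8\langle e^\rho-1\rangle(1-|\zeta|^2)^{-2}$ by
(\ref{4.2}). By Fubini's theorem, there is a potential $v\in\cX$ for which
\begin{equation}\label{4.3}
\int_{|\zeta|<1}\frac{e^\rho-1}{1-|\zeta|^2}\,dA(\zeta)<\infty ,
\end{equation}
where $dA$ is the area measure. We fix this potential.

Step 3. Let $E$ be the set of zeros of $S$ of odd order. Every finite Blaschke
product over points of $E$ has modulus at least $|S|$. Comparing the two along
the imaginary axis and using (\ref{2.10}), we get $\sum\Im E_k<\infty$. Define $B$
by (\ref{3.1}). Then $S=Bf_1^2$, where $f_1$ is a Schur function and
$f_1(i\eta)\to1$. The function $K_0=K/f_1$ is meromorphic in $\BC_+$, and
$\|K_0\|=|B|^{1/2}\|G\|\le\|G\|$.

At a pole $\zeta_0$ of $K_0$ we would have $e^\rho\ge c|\zeta-\zeta_0|^{-2}$, which
contradicts (\ref{4.3}). So $K_0$ is analytic, and $q=\log^+\|K_0\|$ is
subharmonic. By (\ref{2.4}),
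\[
q^2\le\sinh^2\big(\log\|G\|\big)=e^\rho-1 .
\]
The mean $q(r)$ of $q$ over the circle $|\zeta|=r$ is non-negative and
non-decreasing. By (\ref{4.3}) and the Cauchy--Schwarz inequality,
$\int_0^1q(r)^2(1-r^2)^{-1}r\,dr<\infty$. This forces $q=0$. Thus $K_0$ is a Schur
function, and $v\in\cT(E)$.

The set $\cX\cap\cT(E)$ is now non-empty and invariant. By Theorem \ref{T1} (iii),
it equals $\cT(E)$. So the minimal sets are exactly the tori $\cT(E)$. If a
potential belongs to two of them, then the two functions $K$ differ by a scalar
meromorphic factor. The square of this factor is the quotient of two Blaschke
products with simple zeros, and so the two sets $E$ coincide.
\end{proof}

\begin{Rk}
Theorem \ref{T3} assumes invariance under the whole commuting family $\cD_z^\pm$.
It does not classify the solutions that are almost periodic under the single
flow (\ref{1.2}). Also, for an invariant set that is not minimal we have shown
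only that some of its elements belong to a class $\cB(S)$. Whether all of them
do remains open.
\end{Rk}

\end{document}
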